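\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{crl}{Corollary}

\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\F{\mathcal F}\def\A{\mathcal A}\def\cD{\mathcal D}\def\cH{\mathcal H}
\def\p{\partial}\def\h{\hbar}\def\e{\varepsilon}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Denominators and Borel summability of hypergeometric\\
expansions associated with mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zagier and Zinger studied the large $w$ expansion of a hypergeometric series
attached to a Calabi--Yau hypersurface of degree $n$, and conjectured that its
coefficients are Laurent polynomials in $n$, $L=(1-n^nx)^{-1/n}$ and $L^n$.
We prove this, give a closed formula for the expansion, and find the exact
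denominator of every coefficient. For every real $n>2$ we show that the
expansion diverges and is Borel summable to the series itself.
The closed formula holds for general one-variable hypergeometric series and also
proves a conjecture of Lho on local projective spaces with arbitrary torus weights.
\end{abstract}

\section{Introduction}

For a positive integer $n$, the series
\begin{equation}\label{Fdef}
\F(w,x)=\sum_{d=0}^\infty x^d\,
\frac{\Gamma(nw+nd+1)}{\Gamma(nw+1)\prod_{r=1}^d\big((w+r)^n-w^n\big)}
\end{equation}
is a deformation of the fundamental period of the mirror of a degree $n$
hypersurface in $\mathbb P^{n-1}$. Its behavior at $w=\infty$ enters the
computation of Gromov--Witten invariants in genus one \cite{Z} and in higher
genus \cite{LP}. We put
$$q=n^nx,\qquad D=q\frac d{dq},\qquad L=(1-q)^{-1/n},\qquad
\mu=\int_0^q(L-1)\frac{dq}q\,.$$
Zagier and Zinger \cite{ZZ} showed that, coefficient by coefficient in $q$,
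\begin{equation}\label{asym}
\F\;\sim\;e^{\mu w}\sum_{s=0}^\infty\Phi_s\,w^{-s},\qquad \Phi_0=L .
\end{equation}
Their Theorem 4 says that $\Phi_s\in L\,\Q[L]$ for each $n$, and that
$\Phi_s\in\Q(n)[L,L^{-1},L^n]$ as $n$ varies. They proposed the following
further statements.
\begin{itemize}
\item[(A)] $\Phi_s$ belongs to $\Q[n,n^{-1},L,L^{-1},L^n]$.
\item[(B)] $1+w^{-1}D\log\F\sim L\sum_{k\ge0}P_k(n,L^n)(nLw)^{-k}$ with
$P_k\in\Q[n,X]$ of degree at most $k$ in~$X$.
\item[(C)] For $k\ge2$, $P_k$ is divisible by $(n+1)(n-1)(n-2)X(X-1)$, and its
leading coefficient in $n$ is given by an explicit formula.
\end{itemize}
They also remarked that (B) suggests an analytic dependence of $\F$ on $n$.

The closest later work is the thesis of Monsef Shokri \cite{MS}, which extends
the periodicity theorem of \cite{ZZ} and the expansion at infinity to
differential equations with maximal unipotent monodromy. As we recall it (we
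could not consult the full text), it also proves (B) and finds the leading
coefficients, and we claim no priority for (B) or (C). We know of no earlier
proof of (A). It does not follow just by integrating (B), because this
introduces denominators $in-j$. Extensions of parts of \cite{ZZ} to complete
intersections are due to Popa \cite{P}, and to some other torus weights to
Lho~\cite{L1}.

By Stirling's formula, the coefficient of each $q^d$ in \eqref{Fdef} has an
expansion in $\Q[n,n^{-1}]((w^{-1}))$. In Theorems \ref{structure} and
\ref{denom} we therefore treat $n$ as an indeterminate. Define numbers
$\alpha_i$ and polynomials $e_k(X)$ by
$$\alpha(z)=\frac{z/2}{\sinh (z/2)}=\sum_{i\ge0}\alpha_iz^{2i},\qquad
e_1=X-1,\quad e_{k+1}=X(X-1)e_k' .$$
Thus $e_k=\sum_{m\ge1}m^{k-1}q^m$ when $X=L^n=(1-q)^{-1}$.

\begin{thm}\label{structure}
There are polynomials $Q_j\in X\,\Q[n,X]$, of degree at most $j$ in $X$, such that
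\begin{equation}\label{logexp}
\log\F\;\sim\;\mu w+\log L+\sum_{j=1}^\infty
\frac{L^{-j}Q_j(n,L^n)-Q_j(n,1)}{(nw)^j}\,.
\end{equation}
For $j\ge2$ they satisfy
\begin{equation}\label{lead}
Q_j=\begin{cases}\alpha_i\,e_j(X)\,n^{2j}+O(n^{2j-1})&\text{if }j=2i-1,\\
(1-i)\,\alpha_i\,e_j(X)\,n^{2j-1}+O(n^{2j-2})&\text{if }j=2i.\end{cases}
\end{equation}
Statements {\rm(A)}, {\rm(B)} and {\rm(C)} hold, with $P_0=1$, $P_1=X-1$ and
\begin{equation}\label{PQ}
P_{j+1}=(X-1)\big(nX\p_X-j\big)Q_j\qquad(j\ge1).
\end{equation}
\end{thm}

The values of $\Phi_1$ and $\Phi_2$ found in \cite{ZZ} give
\begin{equation}\label{Q1}
Q_1=-\frac{(n+1)(n-2)}{24}\,X,\qquad Q_2=0 .
\end{equation}
For $j\neq2$ the degree of $Q_j$ in $X$ is exactly $j$, by \eqref{lead}.
The formula for the leading coefficient of $P_{2i+1}$ printed in \cite{ZZ} has
$i-1$ in place of $1-i$; our sign is the one that agrees with the value of $P_5$
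listed there.

By \eqref{logexp} we can write $n^s\Phi_s=L\,\Psi_s(n,L^n,L^{-1})$ with a unique
$\Psi_s\in\Q[n,X,Y]$. Our second result is the sharp integral form of (A). Let
$$M(g)=\prod_p p^{\,\sum_{i\ge0}\lfloor g/(p^i(p-1))\rfloor},\qquad
\cD_s=2^{3s+\ord_2(s!)}\prod_{p>2}p^{\,\sum_{i\ge0}\lfloor s/(p^i(p-2))\rfloor},$$
where $p$ runs over the primes.

\begin{thm}\label{denom}
{\rm(i)} $M(j+1)\,Q_j\in\Z[n,X]$ for all $j\ge1$.

{\rm(ii)} For every $s\ge0$, the least common denominator of the coefficients of
$\Psi_s$ is exactly $\cD_s$. In particular,
$\cD_s\,n^s\,\Phi_s\in\Z[n,L,L^{-1},L^n]$.
\end{thm}

The numbers $\cD_s=1,\,24,\,1152,\,414720,\,39813120,\dots$ are the universal
denominators that Garoufalidis and Zagier \cite[Theorem 9.1]{GZ} obtained as
upper bounds for the perturbative series of knots. They also bound the
denominators of the logarithms of those series \cite[Theorem~9.2]{GZ}. Our upper
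bound comes from Minkowski's theorem on finite linear groups.

The expansion \eqref{asym} is so far only formal in $q$. For real $n>2$ and
$|q|<1$, the series \eqref{Fdef}, taken with principal branches, converges to a
meromorphic function of $w\in\C\setminus(-\infty,0]$. The next theorem shows that
\eqref{asym} is a true asymptotic expansion of this function and determines it,
whether or not $n$ is an integer.

\begin{thm}\label{borel}
Let $n>2$ be real, $0<\theta<\min(\frac\pi n,\frac\pi2-\frac\pi n)$, and $\rho_0<1$.

{\rm(i)} There is a constant $C$ such that
$$\Big|e^{-\mu w}\F-\sum_{s<N}\Phi_s\,w^{-s}\Big|\le C^{N+1}N!\,|w|^{-N}$$
for $N\ge0$, $|q|\le\rho_0$, $|w|\ge1$ and $|\arg w|\le\frac\pi2+\theta$.
Hence $\sum\Phi_sw^{-s}$ is Borel summable, with sum $e^{-\mu w}\F$.

{\rm(ii)} If $0<|q|<1$, then $\F$ has infinitely many poles on each of the rays
$\arg w=\pm(\frac\pi2+\frac\pi n)$, and $\sum\Phi_sw^{-s}$ diverges for every $w$.
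\end{thm}

For $n\ge4$ the range of $\theta$ in (i) is therefore optimal. For $n=2$ the
expansion terminates.

Theorems \ref{structure} and \ref{denom} come from a closed formula which holds
much more generally. Let $R$ be a commutative $\Q$-algebra, $\lambda\in R$,
$\h=1/w$, and
$$f(y,\h)=f_0(y)\exp\Big(\sum_{i\ge1}g_i(y)\h^i\Big),\qquad
f_0,g_i\in R[[y-\lambda]],\quad f_0(\lambda)=0,\quad f_0'(\lambda)\in R^\times .$$
Consider the series
\begin{equation}\label{genF}
F=\sum_{d=0}^\infty\frac{q^d}{\prod_{r=1}^df(\lambda+r\h,\h)}\;\in\;R((\h))[[q]].
\end{equation}
In this setting $L\in\lambda+qR[[q]]$ denotes the solution of $f_0(L)=q$.
Write $\p=d/dy$ and put
$$v=\frac{f_0}{f_0'},\qquad \kappa=\frac{f_0''}{f_0'},\qquad
\frac z{1-e^{-z}}=\sum_{h\ge0}b_hz^h,\qquad
\sum_{h\ge0}\varphi_h\h^h=\frac{\h\p}{1-e^{-\h\p}}\,\log f .$$

A \emph{stable graph} $\Gamma$ is a finite connected graph, with loops and
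multiple edges allowed, in which each vertex $a$ carries an integer $h(a)\ge0$
and has a valence $k(a)$ with $2h(a)+k(a)\ge3$. Its genus is
$\dim H_1(\Gamma,\Q)+\sum_a h(a)$. We write $E(\Gamma)$ for its number of edges,
and automorphisms act on half-edges. For $j\ge1$ set
\begin{gather*}
S_j=\sum_\Gamma\frac{v^{E(\Gamma)}}{|\Aut\Gamma|}
\prod_a\big(-\p^{k(a)-1}\varphi_{h(a)}\big),\\
N_j=S_j-b_{j+1}\p^{j-1}(v^{-1})-\sum_{i=1}^jb_{j+1-i}\,\p^{j-i}g_i ,
\end{gather*}
where $\Gamma$ runs over the finitely many stable graphs of genus $j+1$ that have
at least one edge. Since $\p\log f_0=1/v$ and $\p v=1-\kappa v$, each $N_j$ is a
universal polynomial over $\Q$ in $v^{\pm1}$ and the derivatives of $\kappa$ and
the $g_i$.

\begin{thm}\label{general}
The polynomials $N_j$ contain no negative powers of $v$. We have
$\log F=\sum_{j\ge-1}\mu_j\h^j$, where
\begin{gather*}
\mu_{-1}=\int_0^q(L-\lambda)\frac{dq}q,\qquad
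\mu_0=-\frac12\log\frac{f_0'(L)}{f_0'(\lambda)}-\int_\lambda^Lg_1\,dy,\\
\mu_j=N_j(L)-N_j(\lambda)-\int_\lambda^Lg_{j+1}\,dy\qquad(j\ge1).
\end{gather*}
\end{thm}

For example,
$$N_1=-\frac\kappa{24}-\frac{g_1}2+v\Big(\frac{\kappa^2}{12}-\frac{\kappa'}8
+\frac{\kappa g_1+g_1^2-g_1'}2\Big).$$
The method behind this formula is not new. Stationary phase expansions of mirror
integrals go back to Givental \cite{Gi} and are applied to local projective
spaces in \cite{GT}. Formal Gaussian integration of a dual wave function is used
for quantum curves in \cite{W,HS}. What we need is that the formula is universal,
so that $n$ can be a parameter, and that its apparent poles cancel.

\begin{crl}\label{weights}
Let $K$ be a field of characteristic $0$, let $\lambda\in K^\times$ be a simple
root of $\Pi\in K[y]$, and let $\beta_1,\dots,\beta_m\in K$. Put
$\Delta=y\Pi'-m\Pi$, and define $L\in\lambda+qK[[q]]$ by $\Pi(L)=qL^m$. Then
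$$\sum_{d\ge0}q^d\prod_{r=1}^d
\frac{\prod_{l=1}^m\big(\lambda+(r-\beta_l)\h\big)}{\Pi(\lambda+r\h)}
=e^{\mu_{-1}/\h}\Big(\frac{\Delta(\lambda)}{\Delta(L)}\Big)^{\frac12}
\Big(\frac L\lambda\Big)^{\frac{m+1}2-\sum\beta_l}\sum_{s\ge0}R_s(L)\,\h^s$$
with $R_0=1$ and $R_s\in K[y,y^{-1},\Delta^{-1}]$.
\end{crl}

Up to a rescaling of $q$, this covers the equivariant $I$-function of every
projective complete intersection with generic torus weights, restricted to a
fixed point. Local $\mathbb P^{m-1}$ is the case $\Pi=\prod_i(y-\lambda_i)$,
$\beta_l=l/m$, in which the power of $L/\lambda$ disappears. There the corollary
proves Conjecture~1 of \cite{L1}, read with the polynomial $\Delta$ of \cite{L2}
and up to the constant $\Delta(\lambda)^{1/2}$. That conjecture was proved in
\cite{L1} for $\mathbb P^1$ and for special weights.

\section{Proofs}

\subsection{Preliminaries}

Let $\A=\Q[v,\kappa^{(m)},g_i^{(m)}:m\ge0,\ i\ge1]$ be a free polynomial ring.
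It has a derivation $\p$ which sends $v$ to $1-\kappa v$ and raises upper indices
by one. Put $D=v\p$. For given $f$, setting $y=L$ specializes $\A$ into
$R[[y-\lambda]]=R[[q]]$, and $D$ becomes $q\,d/dq$. Define $\rho_m\in\A[[\h]]$ by
$$\rho_0=v\exp\Big(\sum g_i\h^i\Big),\qquad\rho_{m+1}=(\p+\kappa)\rho_m .$$
Then $\rho_m$ specializes to $\p^mf/f_0'$, and $\rho_1\equiv1\pmod\h$.
Given $\delta=\sum_{k\ge1}\delta_k\h^k$ with $\delta_k\in\A[v^{-1}]$, define
\begin{equation}\label{sigma}
\sigma_0=1,\qquad\sigma_{m+1}=(\h D+\delta)\sigma_m+m\h v\,\sigma_{m-1}.
\end{equation}
By induction, $\sigma_m$ is divisible by $\h^{\lceil m/2\rceil}$.

\begin{lmm}\label{riccati}
The equation
\begin{equation}\label{ric}
\sum_{m\ge0}\frac{\rho_m\sigma_m}{m!}=v
\end{equation}
has exactly one solution $\delta$. All of its coefficients lie in $v\A$, and
after specialization
$$\lambda+\h D\log F=L+\delta .$$
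\end{lmm}

\begin{proof}
We have $\sigma_1=\delta$, and for $m\ge2$ the coefficient of $\h^k$ in
$\sigma_m$ involves only $\delta_1,\dots,\delta_{k-1}$. So \eqref{ric} determines
the $\delta_k$ recursively, and they lie in $\A$. Modulo $v$, the equation
becomes $\sum_{m\ge1}\rho_m\delta^m/m!=0$, which forces $\delta\equiv0$.

After specialization, $L+\delta-\lambda$ is thus divisible by $q$. Hence there is
$\tilde F\in1+qR((\h))[[q]]$ with $\lambda+\h D\log\tilde F=L+\delta$. For
$u\in R[[y-\lambda,\h]]$ put $\la\!\la u\ra\!\ra=\sum_mu^{(m)}(L)\sigma_m/m!$.
The recursion \eqref{sigma} gives
$\la\!\la yu\ra\!\ra=(\h D+L+\delta)\la\!\la u\ra\!\ra$. Therefore
$$u(\lambda+\h D,\h)\tilde F=\la\!\la u\ra\!\ra\,\tilde F$$
for polynomials $u$, and by $(q,\h)$-adic continuity for all $u$. Equation
\eqref{ric} says that $\la\!\la f\ra\!\ra=f_0(L)=q$. So
$f(\lambda+\h D,\h)\tilde F=q\tilde F$. This is the recursion for the
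coefficients of \eqref{genF}, whence $\tilde F=F$.
\end{proof}

\begin{lmm}\label{gauss}
With $\varphi_+=\sum_{h\ge1}\varphi_h\h^h$, the solution of \eqref{ric} is
\begin{equation}\label{deltaG}
\delta=-v\varphi_++\frac{\h v'}2+\h D\sum_{j\ge1}S_j\h^j .
\end{equation}
\end{lmm}

\begin{proof}
Let $\e^2=\h$. On $\A[v^{-1}][\xi][[\e]]$ define the formal Gaussian mean by
$\la\xi^{2m}\ra=(2m-1)!!\,v^m$ and $\la\xi^{2m+1}\ra=0$. It satisfies
$$\la\p_\xi H\ra=\frac{\la\xi H\ra}v,\qquad
\p\la H\ra=\Big\la\p H+\frac{v'(\xi^2-v)}{2v^2}H\Big\ra,\qquad
\la H\ra=\big\la H(\xi-\e)\,e^{(2\e\xi-\e^2)/2v}\big\ra,$$
as one checks on the generating function $H=e^{t\xi}$, whose mean is $e^{vt^2/2}$.
Put
$$U=-\sum_{\substack{h\ge0,\ k\ge1\\(h,k)\ne(0,1)}}
\e^{2h+k-2}\,\p^{k-1}\varphi_h\,\frac{\xi^k}{k!}=-\frac{\xi^2}{2v}+W,\qquad
Z=\la e^W\ra .$$
Here $W$ is divisible by $\e$. By Wick's formula (see e.g.\ \cite[\S2]{GK}),
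$\log Z=\sum_{j\ge1}S_j\h^j$.

We claim that the series $s_m=\la(\e\xi)^me^W\ra/Z$ satisfy \eqref{sigma} with
$\delta$ given by \eqref{deltaG}. Comparing terms, we find
$$\p U-\e^{-1}\p_\xi U=\frac{\varphi_+}\h+\frac\xi{\e v}\,.$$
The first two rules for the mean therefore give
$$\p\la He^W\ra=\Big\la\Big(\p H-\e^{-1}\p_\xi H
+\Big(\frac{\varphi_+}\h+\frac\xi{\e v}-\frac{v'}{2v}\Big)H\Big)e^W\Big\ra .$$
Taking $H=(\e\xi)^m$ and multiplying by $\h v/Z$ proves the claim.

Next, $-\e\,\p_\xi U$ is the Taylor expansion of
$\sum_h\varphi_h(y+\e\xi)\h^h-\log f_0(y)$. Integrating from $\xi-\e$ to $\xi$
and using the definition of the $\varphi_h$, we obtain
$$e^{U(\xi-\e)-U(\xi)}=\frac{f(y+\e\xi,\h)}{f_0(y)}
=\frac1v\sum_{m\ge0}\rho_m\frac{(\e\xi)^m}{m!}\,.$$
(This is an identity over $\A[v^{-1}]$, as one sees by adjoining a symbol $f_0$
with $\p f_0=f_0/v$.) The third rule, with $H=e^W$, now says that
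$\sum_m\rho_ms_m/m!=v$. This is \eqref{ric}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

We have
$\varphi_h=b_h\p^h\log f_0+\sum_{i=1}^hb_{h-i}\p^{h-i}g_i$. So Lemma \ref{gauss}
gives
$$\delta_1=-v\Big(g_1+\frac\kappa2\Big),\qquad
\delta_{j+1}=v\,(\p S_j-\varphi_{j+1})=v\,(\p N_j-g_{j+1})\quad(j\ge1).$$
By Lemma \ref{riccati}, $\p N_j\in\A$. Suppose that the lowest term of $N_j$ in
$v$ were $cv^{-k}$ with $k\ge1$. Then the lowest term of $\p N_j$ would be
$-kcv^{-k-1}$, a contradiction. Thus $N_j\in\A$. By Lemma \ref{riccati} again,
$D\mu_{-1}=L-\lambda$ and $D\mu_j=\delta_{j+1}$ for $j\ge0$. Since each $\mu_j$
vanishes at $q=0$, the stated formulas follow. \qed

\medskip
To deduce Corollary \ref{weights}, take $f=\Pi(y)/\prod_l(y-\beta_l\h)$. Then
$$f_0'=\frac\Delta{y^{m+1}},\qquad v=\frac{y\Pi}\Delta,\qquad
\kappa=\frac{\Delta'}\Delta-\frac{m+1}y,\qquad g_i=\frac{\sum_l\beta_l^i}{i\,y^i}.$$
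So $\mu_j\in K[L^{\pm1},\Delta(L)^{-1}]$ for $j\ge1$, and $e^{\mu_0}$ is the
displayed prefactor.

\subsection{Proof of Theorem \ref{structure}}\label{sec:structure}

Take $R=\Q[n,n^{-1}]$ and $\lambda=1$, and write $X=y^n$. By Stirling's formula,
the expansion of \eqref{Fdef} is the series \eqref{genF} with
\begin{equation}\label{fZZ}
\log f=\log(y^n-1)-\frac{1-e^{-\h\p}}{1-e^{-\h\p/n}}\,\log y .
\end{equation}
For a positive integer $n$ this just says that
$f=(y^n-1)/\prod_{r=0}^{n-1}(y-r\h/n)$. Explicitly,
$$f_0=1-y^{-n},\qquad v=\frac{y(X-1)}n,\qquad\kappa=-\frac{n+1}y,\qquad
g_i=\frac{B_{i+1}(n)-B_{i+1}(0)}{i(i+1)\,n^i\,y^i},$$
where the $B_i(\cdot)$ are the Bernoulli polynomials. Note that
$n^{i-1}g_i\in\Q[n,y^{-1}]$. Theorem \ref{general} gives $\mu_{-1}=\mu$ and
$\mu_0=\log L$.

From \eqref{fZZ} we get $\varphi_h=b_h\p^h\big(\log(y^n-1)-n^{1-h}\log y\big)$.
For $2h+k\ge3$ put
\begin{equation}\label{omega}
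\omega_{h,k}=-b_h\,\p^{h+k-1}\big(\log(y^n-1)-n^{1-h}\log y\big)
\;\in\;b_h\,y^{1-h-k}\,\Z\big[n^{\pm1},X,(X-1)^{-1}\big].
\end{equation}
We define $Q_j$ by the closed formula
\begin{equation}\label{closed}
\frac{Q_j(n,X)}{(ny)^j}=\sum_\Gamma\frac1{|\Aut\Gamma|}
\Big(\frac{y(X-1)}n\Big)^{E(\Gamma)}\prod_a\omega_{h(a),k(a)},
\end{equation}
where the sum is now over \emph{all} stable graphs of genus $j+1$. Each of them
satisfies
\begin{equation}\label{euler}
E(\Gamma)+\sum_a\big(h(a)-1\big)=j,
\end{equation}
so each term is indeed $y^{-j}$ times a rational function of $n$ and $X$.

The right side of \eqref{closed} is $S_j+\omega_{j+1,0}$, and we claim that it
equals $N_j+y\,g_{j+1}/j$. Both expressions have derivative
$\p S_j-\varphi_{j+1}$, and both are $y^{-j}$ times a rational function of $n$
and $X$. Since $y$ and $X$ are algebraically independent over $\Q(n)$, they are
equal. Theorem \ref{general} now gives \eqref{logexp}.

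To see that $Q_j$ is a polynomial, grade $\A[v^{-1}]$ by $\deg v=1$,
$\deg\kappa^{(m)}=0$ and $\deg g_i^{(m)}=i-1$. The derivation $\p$ does not raise
degrees, and $\p^{k-1}\varphi_h$ has degree at most $h-1$. By \eqref{euler},
$N_j$ has degree at most $j$. Since $N_j\in\A$, it follows that $Q_j\in\Q[n,X]$
and $\deg_XQ_j\le j$.

For an integer $n>j$, we have $\mu_j\in\Q[L]$, because all $\Phi_s/L$ lie in
$\Q[L]$ by \cite[Theorem 4(ii)]{ZZ}. The only negative power of $L$ in
$L^{-j}Q_j(n,L^n)$ is $Q_j(n,0)L^{-j}$. So $Q_j(n,0)$ vanishes for all such $n$,
and hence identically.

Exponentiating \eqref{logexp} gives (A). Applying $D=v\p$ to it gives (B) and
\eqref{PQ}. For $n=1$, $2$ and $-1$, the series \eqref{genF} equals
$$(1-q)^{-w-1},\qquad L\Big(\frac{2L}{L+1}\Big)^{2w},\qquad(1-q)e^{-qw},$$
respectively; in the last case $f=(1-y)(y-\h)/y$. So $P_k$ vanishes at these
three values of $n$ for $k\ge2$. Together with \eqref{PQ}, this proves the
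divisibility in (C).

It remains to prove \eqref{lead}, which by \eqref{PQ} also gives the leading
coefficients of the $P_k$. Put $n=1/t$ and $\h=tu$. Then
$f(1+r\h,\h)\in ru+u^2\Q[t][[u]]$ for each $r$, up to a unit factor in
$1+u\Q[t][[u]]$. Hence $F\in\Q[t]((u))[[q]]$, and we may write
$\log F=H_0+tH_1+O(t^2)$. Let $z=uD$, $T=e^z$ and $a=qe^{u/2}$. Multiply the
equation $f(1+tz,\h)F=qF$ by $y^n\exp(-\sum g_i\h^i)$, taken at $y=1+tz$, and
expand in $t$. This gives
$$(1-a)\,T\Big(1-\frac{tz^2}2\Big)F
+t\,a\,T\Big(\frac{uz}2-\frac u2+\frac{u^2}6\Big)F\;\equiv\;F\pmod{t^2}.$$
At order $t^0$ we find $(T-1)H_0=-\log(1-a)$, so
\begin{equation}\label{H0}
H_0=\sum_{m\ge1}\frac{q^m}{2m\sinh(mu/2)} .
\end{equation}
The series $\eta=zH_0=\sum_m\alpha(mu)q^m/m$ is even in $u$ and satisfies
$(T-1)\eta=ua/(1-a)$. At order $t^1$ we then find
$$(T-1)H_1=\tfrac12\,\eta\cdot T\eta+\tfrac12\,Tz\eta
+\big(\tfrac12-\tfrac u6\big)(T-1)\eta .$$
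The first term contributes
$\frac12(T^{1/2}-T^{-1/2})^{-1}(T^{-1/2}\eta\cdot T^{1/2}\eta)$ to $H_1$, and this
is odd in $u$. So the even part of $H_1$ is
$$\Big(\frac z4\coth\frac z2+\frac12\Big)\eta
=\sum_{m\ge1}\frac{q^m}m\Big(\alpha(mu)-\frac{mu}2\,\alpha'(mu)\Big).$$
The coefficient of $u^j$ in $\log F$ is $t^j\mu_j$. We conclude that
$t^j\mu_j=\alpha_ie_j+O(t)$ for $j=2i-1$, and that
$t^j\mu_j=(1-i)\alpha_ie_j\,t+O(t^2)$ for $j=2i$. On the other hand,
$$D(t^j\mu_j)=t^{2j+1}X^{-jt}P_{j+1}(1/t,X).$$
By \eqref{PQ}, the leading coefficient of $P_{j+1}$ in $n$ is $X(X-1)\p_X$
applied to that of $Q_j$. Both $Q_j$ and, for $j\ge2$, $e_j$ vanish at $X=0$.
This proves \eqref{lead}. \qed

\subsection{Proof of Theorem \ref{denom}}

Fix a prime $p$. For a polynomial over $\Q$, let $\ord$ denote the least $p$-adic
order of a coefficient. By Gauss's lemma, $\ord$ is additive on products. We use
Minkowski's theorem: the order of every finite subgroup of $GL_g(\Q)$ divides
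$M(g)$ (see \cite[Theorem 1]{S}).

\begin{lmm}\label{aut}
If $\Gamma$ is a stable graph of genus $g\ge2$, then
$|\Aut\Gamma|\prod_ap^{\lfloor h(a)/(p-1)\rfloor}$ divides $M(g)$.
\end{lmm}

\begin{proof}
The group $G_h=(\Z/p)^{\lfloor h/(p-1)\rfloor}$ acts faithfully on $\Q^h$. The
semidirect product $\big(\prod_aG_{h(a)}\big)\rtimes\Aut\Gamma$ acts on the
$g$-dimensional space $H_1(\Gamma,\Q)\oplus\bigoplus_a\Q^{h(a)}$, and it suffices
to show that this action is faithful. So let $\gamma\in\Aut\Gamma$ act trivially
on $H_1(\Gamma,\Q)$ and fix all vertices with $h(a)>0$. We show that $\gamma=1$
by a standard argument.

Attach $h(a)$ loops to each vertex $a$, and let $\gamma$ fix them. Then subdivide
every edge at its midpoint. The new graph is connected, has Euler characteristic
$1-g\neq0$ and has all valences at least $2$. The map $\gamma$ acts on it without
inverting edges, and trivially on homology. By the Hopf trace formula, the fixed
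subgraph also has Euler characteristic $1-g$. So it is nonempty, and $\gamma$
moves equally many vertices and edges. Each moved vertex meets at least two edge
ends, all belonging to moved edges. These therefore account for all ends of moved
edges, and no moved edge meets a fixed vertex. By connectedness, nothing is moved.
\end{proof}

Since $\ord_p((m+1)!)\le m/(p-1)$, inverting the series $(1-e^{-z})/z$ shows that
$\ord_pb_h\ge-\lfloor h/(p-1)\rfloor$. By \eqref{omega}, \eqref{closed} and
Lemma \ref{aut}, $M(j+1)Q_j$ lies in $\Z[n^{\pm1},X,(X-1)^{-1}]$. It is also a
polynomial, so part (i) follows from Gauss's lemma.

For part (ii), put $m_j=\ord_pM(j+1)$. Let $j_0=p-2$ if $p$ is odd and $j_0=1$ if
$p=2$. Then $m_{j_0}=1$ and $m_{j_0}=3$, respectively.

\begin{lmm}\label{explemma}
Let $a_j$ be polynomials with $\ord a_j\ge-m_j$, and let
$\exp(\sum_{j\ge1}a_jt^j)=\sum_sE_st^s$. Then $\ord E_s\ge-\ord_p\cD_s$.
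Equality holds if $j_0\mid s$ and $\ord a_{j_0}=-m_{j_0}$.
\end{lmm}

\begin{proof}
We have $E_s=\sum\prod_ja_j^{k_j}/k_j!$, summed over the partitions
$\sum jk_j=s$. It suffices to show that
\begin{equation}\label{part}
\sum_j\big(m_jk_j+\ord_p(k_j!)\big)\le\ord_p\cD_s ,
\end{equation}
and that, when $j_0\mid s$, equality holds exactly for the partition with all
parts equal to $j_0$. For $p=2$ this is clear, since
$m_j=j+1+\ord_2((j+1)!)\le2j+1$, which is less than $3j$ for $j>1$.

Let $p$ be odd, and put $\nu(l)=l+\ord_p(l!)$. This function is strictly
increasing and superadditive, and
$$\ord_p\cD_s=\nu(\lfloor s/j_0\rfloor),\qquad m_j=\nu(c)\quad\text{with }
c=\lfloor(j+1)/(p-1)\rfloor .$$
If $j\ge j_0$, then $c\ge1$ and
$$j_0m_j\le(p-2)\Big(c+\frac{c-1}{p-1}\Big)\le c(p-1)-1\le j,$$
with equality throughout only for $j=j_0$. If $j<j_0$, then $m_j=0$. Put
$l_j=m_jk_j$ in the first case and $l_j=\lfloor k_j/p\rfloor$ in the second.
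In both cases the $j$th term of \eqref{part} is at most $\nu(l_j)$. Moreover
$j_0l_j\le jk_j$, with strict inequality if $j\ne j_0$ and $k_j>0$. So the left
side of \eqref{part} is at most $\nu(\sum l_j)$, where $\sum l_j\le s/j_0$, and
this last inequality is strict unless all parts equal $j_0$. For that partition
the left side of \eqref{part} is $\nu(s/j_0)$.
\end{proof}

By \eqref{logexp},
$$\sum_s\Psi_st^s=\exp\Big(-\sum_jQ_j(n,1)\,t^j\Big)\,
\exp\Big(\sum_jQ_j(n,X)\,(Yt)^j\Big).$$
Part (i) and Lemma \ref{explemma} give $\ord\Psi_s\ge-\ord_p\cD_s$.

For the reverse inequality, write the two factors as $\sum E'_rt^r$ and
$\sum E_r(Yt)^r$. Let $s=s_0+r$ with $j_0\mid s_0$ and $0\le r<j_0$. Then
$\ord_p\cD_{s_0}=\ord_p\cD_s$, and the coefficient of $Y^{s_0}$ in $\Psi_s$ is
$E_r'E_{s_0}$.

We have $\ord Q_{j_0}=-m_{j_0}$. For $p=2,3$ this follows from \eqref{Q1}. For
$p\ge5$, \eqref{lead} shows that one coefficient of $Q_{p-2}$ is
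$$\alpha_{(p-1)/2}=\frac{(2^{2-p}-1)\,B_{p-1}(0)}{(p-1)!},$$
which has order $-1$ by the von Staudt--Clausen theorem. So Lemma \ref{explemma}
gives $\ord E_{s_0}=-\ord_p\cD_s$.

Finally, $\ord E'_r\le0$. Indeed, $e_j(1)=0$, so $Q_j(n,1)$ has degree less than
$2j$ for $j\ge2$, by \eqref{lead}. The coefficient of $n^{2r}$ in $E'_r$ is
therefore $1/(24^rr!)$. This is a $p$-adic unit, since either $r=0$, or $p\ge5$
and $r<p$. Hence $\ord\Psi_s=-\ord_p\cD_s$ for every $p$. \qed

\subsection{Proof of Theorem \ref{borel}}

Let $\Sigma$ be the sector $|\arg w|\le\frac\pi2+\theta$, $w\neq0$. The letters
$C$ and $c$ denote positive constants, independent of $w$, $q$, $d$ and $N$, which
may change from line to line. We first pass to a coordinate in which the factor
$e^{\mu w}$ disappears.

\begin{lmm}\label{coord}
For a suitable $c_0>0$, the function $\zeta=c_0qe^{\mu}$ maps $|q|<1$ into
$|\zeta|<1$, and $L$ is a holomorphic function of $\zeta$ on the whole disc
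$|\zeta|<1$, with $L\neq0$ and $|\arg L|<\pi/n$.
\end{lmm}

\begin{proof}
On the closed sector $|\arg y|\le\pi/n$ consider
$$\mathcal E(y)=\exp\Big(-\int_y^\infty\frac{n\,dy'}{y'^n-1}\Big).$$
The integrand has just one pole, at $1$, with residue $1$. So $\mathcal E$ is
single-valued, continuous, holomorphic in the interior, and has a single simple
zero. It tends to $1$ at infinity. On the boundary rays $y=re^{\pm i\pi/n}$,
$$\log|\mathcal E|=\cos\frac\pi n\int_r^\infty\frac{n\,dr'}{r'^n+1}>0 .$$
By Rouch\'e's theorem, $\mathcal E$ takes each value in the unit disc exactly
once, at an interior point. Now $\zeta=\mathcal E(L)$ satisfies $D\log\zeta=L$,
so it equals $c_0qe^\mu$ with $c_0>0$. Its Taylor coefficients in $q$ are
nonnegative, and $\zeta<1$ for $0<q<1$. Hence $|\zeta|<1$ for $|q|<1$.
\end{proof}

From now on we write $L(\zeta)$ for this function. Fix $\rho<1$ larger than the
maximum of $|\zeta|$ on $|q|\le\rho_0$. Define an operator $\cH$ termwise on the
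spaces $q^z\C[[q]]=\zeta^z\C[[\zeta]]$ by
$$\cH q^z=z^nq^z-\frac{\Gamma(nz+n+1)}{n^n\,\Gamma(nz+1)}\,q^{z+1}.$$
The definition \eqref{Fdef} gives $\cH(q^w\F)=w^nq^w\F$.

\begin{lmm}\label{symbol}
For $z\in\Sigma$ we have $\cH\zeta^z=\zeta^z\big(z^n+z^{n-1}k(\zeta,z)\big)$,
where $k$ is holomorphic on $|\zeta|\le\rho$ and vanishes at $\zeta=0$. There are
holomorphic functions $k_i(\zeta)$ such that, for $|\zeta|\le\rho$,
$|z|\ge\cos\theta$ and $N\ge0$,
$$|k_N|\le C(CN)^N,\qquad\Big|k-\sum_{i<N}k_iz^{-i}\Big|\le C\,(CN/|z|)^N .$$
\end{lmm}

\begin{proof}
For $\operatorname{Re}z>0$ let
$$J_z[a]=\frac1{\Gamma(-n)}\int_0^\infty e^{-z\sigma}\sigma^{-n-1}a(\sigma)\,d\sigma ,$$
understood as a Hankel loop integral; for integral $n$ it is a residue. Thus
$J_z[\sigma^i]=(-1)^in(n-1)\cdots(n-i+1)\,z^{n-i}$. Put
$$B(s)=\Big(\frac s{n(e^{s/n}-1)}\Big)^{n+1}.$$
Euler's beta integral gives $\cH q^z=q^zJ_z[1-qB]$. For $0<q<1$ we can apply this
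termwise to $\zeta^z=q^z(c_0e^\mu)^z$, and we get
$$\cH\zeta^z=\frac1{\Gamma(-n)}\int_0^\infty\zeta(qe^{-s})^z\,
\big(1-qB(s)\big)\,s^{-n-1}\,ds .$$
Substitute $\zeta(qe^{-s})=\zeta e^{-\sigma}$. Since $D\log\zeta=L$, this gives
$\cH\zeta^z=\zeta^zJ_z[a(\zeta,\cdot)]$, where
$$s=\int_0^\sigma\frac{d\sigma'}{L(\zeta e^{-\sigma'})},\qquad
a(\zeta,\sigma)=\Big(\frac\sigma s\Big)^{n+1}\frac{1-qB(s)}{L(\zeta e^{-\sigma})},
\qquad q=1-L(\zeta)^{-n}.$$
We have $a(\zeta,0)=L^n(1-q)=1$ and $a(0,\sigma)=1$.

Choose $\theta'$ with $\theta<\theta'<\frac\pi2-\frac\pi n$. Let $\Omega$ be the
union of the sector $|\arg\sigma|\le\theta'$ and a small disc about $0$. For
$|\zeta|\le\rho$ and $\sigma\in\Omega$, the quotient $s/\sigma$ is an average of
values of $1/L$. By Lemma \ref{coord} it stays in a compact subset of the open
convex sector $|\arg|<\pi/n$. So either $s$ is small, or
$|\arg s|\le\theta'+\frac\pi n<\frac\pi2$. Hence $a$ is holomorphic and bounded
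on $\{|\zeta|\le\rho\}\times\Omega$.

By Cauchy's estimates, the Taylor remainder of order $N$ of $a$ in $\sigma$ is at
most $C^{N+1}|\sigma|^N$ on $\Omega$. For $z\in\Sigma$, rotate the path to a ray
in $\Omega$ on which $\operatorname{Re}(z\sigma)\ge c|z\sigma|$. This continues
the formula for $\cH\zeta^z$ analytically in $z$. For $N>n$ the remainder
contributes at most $C^{N+1}\Gamma(N-n)|z|^{n-N}$. The stated bounds follow for
large $N$, and then for all $N$ because $|z|$ is bounded below.
\end{proof}

Write $e^{-\mu w}\F=\sum_dG_d(w)\zeta^d$, so that $G_0=1$, and let $k_{[m]}$ be
the coefficient of $\zeta^m$ in $k$. The equation $\cH(q^w\F)=w^nq^w\F$ becomes
\begin{equation}\label{Grec}
G_d=\sum_{l<d}K_{d,l}\,G_l,\qquad
K_{d,l}=-\frac{(w+l)^{n-1}\,k_{[d-l]}(w+l)}{(w+d)^n-w^n}\,.
\end{equation}
Let $w\in\Sigma$ and $|w|\ge1$. Then $w+l\in\Sigma$ and $|w+l|\ge|w|\cos\theta$.
A zero of $(z+1)^n-z^n$ has $\operatorname{Re}z=-\frac12$ and
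$|\arg z|\ge\frac\pi2+\frac\pi n$, so there is none in the closure of $\Sigma$.
By homogeneity and compactness,
$$|(w+d)^n-w^n|\ge c\,d\,(|w|+d)^{n-1}.$$
Therefore $|K_{d,l}|\le(C/d)\rho^{l-d}$. Induction gives
$\sum_{l\le d}\rho^l|G_l|\le\prod_{l=1}^d(1+C/l)$, and so
$$|G_d|\le A_d:=(d+1)^C\rho^{-d}.$$

Now fix $d$ and $N\ge1$, and put $r=C(N+d)$ with $C$ large. Define
$G^{(N)}_0,\dots,G^{(N)}_d$ by \eqref{Grec}, with $k$ replaced by
$\sum_{i<N}k_iz^{-i}$. For $l<d'\le d$, the factor
$$\frac{(w+l)^{n-1}}{(w+d')^n-w^n}=\frac{(1+l/w)^{n-1}}{w\big((1+d'/w)^n-1\big)}$$
is holomorphic and at most $C/d'$ in absolute value on all of $r\le|w|\le\infty$.
The truncated series for $k$ is bounded there too. So $G_d^{(N)}$ is holomorphic
on $r\le|w|\le\infty$ and is bounded by $A_d$, after enlarging the exponent in
$A_d$.

On the part of this region that lies in $\Sigma$, the coefficients of the two
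recursions differ by at most $(C/d')\rho^{l-d'}(CN/|w|)^N$. The same induction,
applied to the differences, gives
$$|G_d-G_d^{(N)}|\le A_d\,(CN/|w|)^N,$$
again with a larger exponent in $A_d$. Hence for $s<N$ the coefficient of $w^{-s}$
in $G_d^{(N)}$ is the coefficient $G_{d,s}$ of $\zeta^d$ in $\Phi_s$. Cauchy's
estimates give $|G_{d,s}|\le A_dr^s$ and, for $|w|\ge2r$,
\begin{equation}\label{Gd}
\Big|G_d-\sum_{s<N}G_{d,s}w^{-s}\Big|\le C A_d\,\Big(\frac{C(N+d)}{|w|}\Big)^N .
\end{equation}
For $1\le|w|\le2r$, the bound \eqref{Gd} follows by estimating each term
separately. Multiply \eqref{Gd} by $|\zeta|^d$ and sum over $d$, using
$(N+d)^N\le N!\,\e^{-N}e^{\e(N+d)}$ with a small $\e>0$. This proves the estimate
in (i).

By Watson's theorem \cite[\S8.11]{H}, a holomorphic function that satisfies such
an estimate in a sector of opening greater than $\pi$ is determined by its
expansion and is the Borel sum of it. This completes the proof of (i).

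For (ii), let $w_r=r/(e^{2\pi i/n}-1)$ with $r$ a positive integer. Then
$$\arg w_r=-\frac\pi2-\frac\pi n,\qquad\arg(w_r+r)=-\frac\pi2+\frac\pi n,\qquad
|w_r+r|=|w_r| .$$
So $(w+r)^n-w^n$ has a simple zero at $w_r$, and no other factor in the
denominators of \eqref{Fdef} vanishes there. Since $w_r^n=(w_r+r)^n$, the terms
with $d\ge r$ show that the residue of $\F$ at $w_r$ is a nonzero multiple of
$q^r\F(w_r+r,x)$. This is nonzero for large $r$, by (i) and $\Phi_0=L\neq0$. The
points $\overline{w_r}$ are treated in the same way.

If $\sum\Phi_sw^{-s}$ converged for some $w$, then by Watson's theorem its sum
would equal $e^{-\mu w}\F$ for large $w\in\Sigma$. By analytic continuation, $\F$
would have no poles $w_r$ with $r$ large, a contradiction. \qed

\section{Further discussion of the large $w$ expansion}

On the evidence of the leading coefficients in (C), Zagier and Zinger suggested a
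connection between $\F$ and elliptic functions. Equation \eqref{H0} explains this
evidence. It says that, coefficient by coefficient in $q$,
$$\lim_{n\to\infty}\F\Big(\frac nu,\frac q{n^n}\Big)
=\prod_{k\ge0}\frac1{1-qe^{-(k+1/2)u}}\,.$$
So $\F$ is a one-parameter deformation of Euler's product, which is the reciprocal
of one of the factors in Jacobi's triple product. We have not found a modular
property of $\F$ for finite $n$.

Some other questions remain open. Theorem \ref{denom}(ii) concerns $\Psi_s$ as a
polynomial in $n$, and it does not give the exact denominator of $\Phi_s$ for an
individual value of $n$. The bound in Theorem~\ref{denom}(i) is attained for
$j=1$, but not for every $j$, since $Q_2=0$. Finally, Theorem \ref{borel} does
not treat complex $n$ or real $n<2$. For $2<n<4$ we have not shown that its
estimate holds all the way up to the rays of poles.

\end{document}
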